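\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hi}{Hi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\SP}{\mathbb S(\mathcal P)}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Improving constants for prime averages]{The exact order of the $\ell^r$ improving and sparse constants for prime averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

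\begin{document}

\begin{abstract}
Let $A_N$ be the average over $[1,N]$ weighted by the von Mangoldt function. For sets $F,G\subset[1,N]$, with $\delta=|F||G|/N^2$, we prove
\[
N^{-1}\av{A_N\one_F,\one_G}\ll_\epsilon \delta\,\Log\Log\delta
\]
whenever one set has at least $N^{1/2+\epsilon}$ elements and the other at least $N^\epsilon$. This is sharp. The bound of Lacey, Mousavi and Rahimi has the factor $(\Log\delta)^2$, or $\Log\delta$ under the Generalized Riemann Hypothesis. We then find the order of the $\ell^r\to\ell^{s'}$ improving constant of $A_N$, uniformly in $N$, $r$ and $s$, and prove a matching sparse bound for the maximal function over any set of scales. All results are unconditional. The proofs use Selberg's sieve and hypercontractivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the averages
\[
A_Nf(x)=\frac1N\sum_{1\le n\le N}\Lambda(n)f(x-n),
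\]
where $\Lambda$ is the von Mangoldt function, extended by zero to $n\le0$. For an interval $I\subset\Z$ and a number $x>0$, write
\[
\av f_{I,r}=\Bigl[|I|^{-1}\sum_{y\in I}|f(y)|^r\Bigr]^{1/r},\qquad
\av f_I=\av f_{I,1},\qquad \Log x=1+|\log x|.
\]
If $F$ and $G$ are nonempty subsets of an interval $I$ of length $N$, then
\[
N^{-1}\av{A_N\one_F,\one_G}=\delta\cdot\Psi(F,G),\qquad
\delta=\frac{|F||G|}{N^2},\quad
\Psi(F,G)=\frac1{|F||G|}\sum_{x\in G}\sum_{y\in F}\Lambda(x-y).
\]
The endpoint improving problem asks how large $\Psi$ can be.

Lacey, Mousavi and Rahimi \cite{LMR} showed that $\Psi\ll(\Log\delta)^2$, and that $\Psi\ll\Log\delta$ under the Generalized Riemann Hypothesis (GRH). One logarithm is needed when $F$ is a point and $G$ is a translate of the primes. Our first theorem shows that for large sets the truth is exponentially smaller.

\begin{theorem}\label{t:sets}
Let $0<\epsilon\le1/2$, let $I$ be an interval of length $N>30$, and let $F,G\subset I$ satisfy $\max\{|F|,|G|\}\ge N^{1/2+\epsilon}$. Suppose that
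\[
\min\{|F|,|G|\}\ge N^\epsilon\qquad\text{or}\qquad |F||G|\ge N(\log N)^{10}.
\]
Then, with an absolute implied constant,
\begin{equation}\label{e:sets}
N^{-1}\av{A_N\one_F,\one_G}\ll\epsilon^{-4}\,\delta\,\Log\Log\delta .
\end{equation}
In particular, \eqref{e:sets} holds whenever $|F||G|\ge N^{1+2\epsilon}$.
\end{theorem}

For every choice of $N$ and of the two cardinalities, there are sets with
\begin{equation}\label{e:lower}
\Psi(F,G)\gg\min\Bigl\{\Log\Log\delta,\ \frac N{\max\{|F|,|G|\}}\Bigr\}.
\end{equation}
The second entry is a trivial upper bound for $\Psi$, up to a constant. So, for fixed $\epsilon$, the theorem gives the maximal order of $\Psi$ throughout its range. The example of a point has $|F||G|\asymp N/\log N$, so the threshold $N(\log N)^{10}$ is correct up to the power of the logarithm.

For $\ell^r$ norms we obtain an answer with no restriction on the range. Let $C_N(r,s)$ be the least constant such that
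\[
N^{-1}|\av{A_Nf,g}|\le C_N(r,s)\av f_{I,r}\av g_{I,s}
\]
for all $f,g$ supported on an interval $I$ of length $N$. By reflection, $C_N(r,s)=C_N(s,r)$. As usual, $1/r+1/r'=1$.

\begin{theorem}\label{t:norm}
Uniformly for $N>30$ and $1\le r\le s\le\infty$,
\begin{equation}\label{e:norm}
C_N(r,s)\asymp\bigl(\Log\min\{r',\Log N\}\bigr)^{1/s}+N^{-1/r'}(\Log N)^{1/s}.
\end{equation}
For $1\le r\le2$ this takes the form $C_N(r,r)\asymp K_N(r')$, where
\[
K_N(k)=\Log\min\{k,\Log N\}+N^{-1/k}\Log N .
\]
\end{theorem}

Thus, as $r\downarrow1$, the scale free constant has order $(r-1)^{-1}$. That order is attained only when $\log N\asymp r'$. Once $\log N\ge2r'\log r'$, the constant has order $\Log(r-1)$.

Passing to a maximal function costs nothing more. For a nonempty set $\cN$ of positive integers, put
\[
A^*_{\cN}f=\sup_{N\in\cN}|A_Nf|,\qquad K_{\cN}(k)=\sup_{N\in\cN}K_N(k).
\]
Sparse collections are recalled in Definition~\ref{d:sparse}.

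\begin{theorem}\label{t:sparse}
For every $\cN$ and all finitely supported $f,g$, there is a sparse collection $\mathcal S$ such that
\begin{equation}\label{e:sparse}
\av{A^*_{\cN}f,|g|}\ll\sum_{I\in\mathcal S}|I|\inf_{1<r\le2}K_{\cN}(r')\av f_{I,r}\av g_{I,r}.
\end{equation}
If $\cN$ has an element larger than $30$, then the best constant in the $(r,r)$ sparse bound for $A_{\cN}^*$ is comparable to $K_{\cN}(r')$, uniformly in $\cN$ and $1<r\le3/2$.
\end{theorem}

The sparse bound in \cite{LMR} is for indicators, and an efficient passage to general functions is left open there. That paper also asks for the smallest function $\psi$ with $\Psi\le\psi(\delta)$ at all scales. We take $\psi$ non-increasing, so that $\psi(\delta)$ is the supremum of $\Psi(F,G)$ over all $N>30$ and all sets with $|F||G|\ge\delta N^2$. We find $\psi$ asymptotically, and remove GRH from both main theorems of \cite{LMR}.

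\begin{corollary}\label{c:psi}
For $0<\delta\le1$,
\begin{equation}\label{e:psi}
\psi(\delta)=\log(1/\delta)+O(\Log\Log\delta).
\end{equation}
Also, for finite $F,G\subset\Z$ there is a sparse collection $\mathcal S$ with
\begin{equation}\label{e:t1}
\Bigl\langle\sup_NA_N\one_F,\one_G\Bigr\rangle\ll\sum_{I\in\mathcal S}|I|\,\delta_I\Log\delta_I,
\qquad\delta_I=\av{\one_F}_I\av{\one_G}_I .
\end{equation}
\end{corollary}

The $\ell^p$ theory of the prime maximal function is due to Bourgain \cite{B} and Wierdl \cite{W}, and Trojan \cite{T} proved an endpoint estimate near $\ell^1$. Improving and sparse bounds away from the endpoint were found by Han, Krause, Lacey and Yang \cite{HKLY}. In \cite{LMR}, GRH supplies a power saving in the prime number theorem for progressions. The zero-free half-plane announced in \cite{OAI} would supply such a saving as well. We make no use of that work.

The quantity $\Psi$ also appears in the literature on primes in sumsets. Improving a bound of Balog, Rivat and S\'ark\"ozy \cite{BRS}, Mallesham \cite{M} obtained the sharp doubly logarithmic bound for $|F||G|\gg N^2/(\log N)^2$. This is the closest predecessor of Theorem~\ref{t:sets}, and our examples built on primorials are of the kind used there. We do not prove \eqref{e:sets} when both sets have at most $N^{1/2}$ elements. Its extension to all $|F|,|G|\ge N^\epsilon$ would imply the conjecture, stated by Green and Harper \cite[\S1]{GH}, that a sumset of two such sets always contains a composite number.

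\smallskip
To prove Theorem~\ref{t:sets}, we majorize $\Lambda$ by a Selberg sieve weight that ignores the primes below a power of $\Log\delta$. This accounts for the factor $\Log\Log\delta$, and it remains to show that the larger primes cannot conspire. The usual large sieve loses the reciprocal of the density, which is far too much. In \S\ref{s:spread} we prove a replacement for measures that do not concentrate on progressions. Its proof adapts the inductive argument for level $d$ inequalities of Keller, Lifshitz and Marcus \cite{KLM}, which Green and Sawhney \cite{GS} brought to the integers. At density $\alpha$, \cite[Theorem 1.2]{GS} allows moduli up to $N^{1/(32\log(1/\alpha))}$, a bounded range when $\alpha=N^{-c}$. We reach polynomial densities by tying the moment to the size of the denominators, and by measuring concentration with a power of the modulus. The fixed scale theorems are proved in \S\ref{s:fixed}. The sparse bound follows in \S\ref{s:sparse}, where a High/Low decomposition in the spirit of \cite{LMR} is needed only for very large scales.

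\section{Notation}\label{s:notation}

From here on, the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute. The letter $p$ denotes a prime, and $\omega(q)$ is the number of primes dividing $q$. For a finite set of primes $\cP$, let $\SP$ be the set of square free products of its members, including $1$. The estimates of Chebyshev and Mertens are used freely.

For a periodic function $h$, the mean over a period is $\E h$, and $\|h\|_m=(\E|h|^m)^{1/m}$. Norms for counting measure are written $\|\cdot\|_{\ell^m}$. Let $e(x)=e^{2\pi ix}$ and $\widehat\sigma(\xi)=\sum_x\sigma(x)e(-x\xi)$. With sums over reduced residues modulo $q$, set
\[
c_q(n)=\sum_{(a,q)=1}e(an/q)=\sum_{b\mid(q,n)}b\,\mu(q/b),\qquad
\cE_\sigma(q)=\sum_{(a,q)=1}|\widehat\sigma(a/q)|^2 .
\]
For real, finitely supported $\sigma$ we have $\cE_\sigma(q)=\|\sigma*c_q\|_2^2=\sum_x\sigma(x)\,\sigma*c_q(x)$.

We use the large sieve \cite[Chapter 7]{IK} and its dual. Let $J$ be an interval, let $\sigma$ be supported on $J$, and let $h$ be a linear combination of the $e(ax/q)$ with $q\le Q$. Then
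\begin{equation}\label{e:LS}
\sum_{q\le Q}\cE_\sigma(q)\le(|J|+Q^2)\|\sigma\|_{\ell^2}^2,\qquad
\sum_{x\in J}|h(x)|^2\le(|J|+Q^2)\|h\|_2^2 .
\end{equation}

Put $\Sigma_d(X)=\sum_{t\le X,\,(t,d)=1}\mu^2(t)/\phi(t)$. It is classical that $\log X\le\Sigma_1(X)\le\log X+O(1)$ for $X\ge1$. The identity $\Sigma_1(X)=\sum_{b\mid d}\mu^2(b)\phi(b)^{-1}\Sigma_d(X/b)$ gives
\begin{equation}\label{e:Sigma}
\frac{\phi(d)}d\Sigma_1(X)\le\Sigma_d(X)\le\frac{\phi(d)}d\Sigma_1(dX).
\end{equation}

Finally, define
\[
M_N[\kappa]f(x)=\frac1N\sum_{n=1}^N\kappa(n)f(x-n),\qquad
\mathcal M_Df(x)=\sup_{l\ge0}\frac1{2l+1}\sum_{|i|\le l}|f(x+iD)|.
\]
By the Hardy--Littlewood theorem on each residue class, $\mathcal M_D$ is bounded on $\ell^m$, uniformly in $D$ and $m\ge2$.

\section{Majorants of the Kernel}\label{s:kernel}

\subsection{The Sieve Weight}
We use Selberg's weight through its Fourier expansion, as in the enveloping sieve of \cite{RR,GT}. Let $R\ge1$, and let $\cP$ be a set of primes not exceeding $R$. Define
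\begin{equation}\label{e:nu}
u_q=\frac{\mu(q)}{\phi(q)}c_q,\qquad
\Sigma=\sum_{\substack{q\in\SP\\ q\le R}}\frac1{\phi(q)},\qquad
\nu=\frac1\Sigma\Bigl(\sum_{\substack{q\in\SP\\ q\le R}}u_q\Bigr)^2 .
\end{equation}
If $n$ has no prime factor in $\cP$, then $\nu(n)=\Sigma$. Let $\Lambda^\flat$ be the restriction of $\Lambda$ to the powers $p^j\le N$ with $p\in\cP$. Then
\begin{equation}\label{e:majorant}
\Lambda(n)\le\frac{\log N}\Sigma\,\nu(n)+\Lambda^\flat(n)\quad(n\le N),\qquad
\|\Lambda^\flat\|_{\ell^1}\le R\log N .
\end{equation}

\begin{lemma}\label{l:nu}
We have $\nu=\sum_{q\in\SP,\,q\le R^2}\lambda_qu_q$ with $|\lambda_q|\le3^{\omega(q)}$. If $R\ge2$ and $\cP$ consists of all primes up to $R$, then for square free $q\le R$,
\[
\lambda_q=1+O\bigl(3^{\omega(q)}\Log q/\log R\bigr).
\]
\end{lemma}

\begin{proof}
The function $u_p$ equals $-1$ on multiples of $p$ and $1/(p-1)$ elsewhere. Hence $u_p^2=\frac1{p-1}+\frac{2-p}{p-1}u_p$. Expand the square in \eqref{e:nu} using $u_q=\prod_{p\mid q}u_p$, and let $t$ be the product of the primes at which the constant term of $u_p^2$ is taken. This gives
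\[
\lambda_q=\frac1\Sigma\sum_{[q_1,q_2]=q}\ \prod_{p\mid(q_1,q_2)}\frac{2-p}{p-1}
\sum_{\substack{t\in\SP,\ (t,q)=1\\ t\le R/\max\{q_1,q_2\}}}\frac1{\phi(t)} .
\]
There are $3^{\omega(q)}$ pairs $(q_1,q_2)$, and the inner sum is at most $\Sigma$. That proves the first claim. In the setting of the second, \eqref{e:Sigma} shows that the inner sum is $\frac{\phi(q)}q(\Sigma+O(\Log q))$. The products add up to $\prod_{p\mid q}\bigl(2+\frac{2-p}{p-1}\bigr)=q/\phi(q)$, and the claim follows.
\end{proof}

\subsection{The High and Low Terms}
This subsection is used only for the sparse bound. For $y\ge2$ let
\[
W_y=\prod_{p\le y}p\le4^y,\qquad
\Lambda_y(n)=\frac{W_y}{\phi(W_y)}\one_{(n,W_y)=1}=\sum_{q\mid W_y}u_q(n).
\]

\begin{lemma}\label{l:hilo}
Let $w$ be one of the numbers $w_j=2^{2^j}$, and let $0\le f\in\ell^2$. There is a function $\Hi_wf\ge0$, with $\|\Hi_wf\|_{\ell^2}\ll w^{-1/6}\|f\|_{\ell^2}$, such that
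\[
A_Nf\ll M_N[\Lambda_w]f+\Hi_wf
\]
for every power of two $N\ge e^{10w}$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(n)=\sum_\xi b_\xi e(n\xi)$, where $\xi$ runs over the rationals modulo one with denominator at most $D$. Then
\begin{equation}\label{e:multiplier}
\|M_N[\kappa]\|_{\ell^2\to\ell^2}\le2\max_\xi|b_\xi|\qquad(N\ge D^4).
\end{equation}
Indeed, there are at most $D^2$ such $\xi$. Given $\theta$, all but at most one of them are at distance at least $1/(2D^2)$ from $\theta$. Each of those contributes at most $|b_\xi|D^2/N$ to the multiplier at $\theta$.

Given $N$, let $R=N^{1/10}$ and $y=\log R\ge w$, and form $\nu$ with all primes up to $R$. By \eqref{e:majorant},
\[
A_Nf\le10M_N[\Lambda_y]f+10M_N[\nu-\Lambda_y]f+M_N[\Lambda^\flat]f .
\]
The frequencies of $\nu-\Lambda_y$ have denominators $q\le R^2$. By Lemma~\ref{l:nu}, their coefficients are $O(1/y)$ for $q\le y$, and $O(3^{\omega(q)}/\phi(q))=O(y^{-2/3})$ for $q>y$. So the last two operators have $\ell^2$ norm $O((\log N)^{-2/3})$. Their square function, taken over the powers of two $N\ge e^{10w}$, has norm $O(w^{-1/6})$. We put it into $\Hi_wf$.

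Choose $j$ with $w_j\le y<w_{j+1}$. By Mertens' theorem,
\[
\Lambda_y\ll\Lambda_{w_j}=\Lambda_w+\sum_{i\,:\,w\le w_i<w_j}\kappa_i,\qquad
\kappa_i=\Lambda_{w_{i+1}}-\Lambda_{w_i}.
\]
The function $\kappa_i$ has period $V=W_{w_{i+1}}$, and it occurs only if $N\ge V^5$. Its Fourier coefficients are at most $1/w_i$ in size, since each denominator has a prime factor above $w_i$. Cut $[1,N]$ into blocks of length $V^4$ and a remainder. The full blocks contribute $O(\mathcal M_{V^4}(M_{V^4}[\kappa_i]f))$ to $M_N[\kappa_i]f$. The remainder has a kernel of $\ell^1$ norm at most $2V^4/N$. Using \eqref{e:multiplier}, and summing the remainders over powers of two, we get
\[
\Bigl\|\sup_{N\ge V^5}|M_N[\kappa_i]f|\Bigr\|_{\ell^2}\ll(w_i^{-1}+V^{-1})\|f\|_{\ell^2}\ll w_i^{-1}\|f\|_{\ell^2}.
\]
Adding these maximal functions to $\Hi_wf$, for all $w_i\ge w$, finishes the proof.
\end{proof}

\section{Properties of Spread Measures}\label{s:spread}

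\subsection{A Moment Inequality}
We need a form of the global hypercontractivity of \cite{KLLM,KLM}. Crude constants suffice, and we include the short proof.

Let $h=\sum_{q\in\SP}h_q$, where $h_q$ is a real valued combination of the $e(ax/q)$ with $(a,q)=1$. For an even integer $m\ge2$ and $d\in\SP$, set
\[
Th=\sum_qm^{-\omega(q)}h_q,\qquad
\Pi_dh=\sum_{q\,:\,d\mid q}h_q,\qquad
\Delta_d(a)=\bigl(\E_x\,|\Pi_dh(a+dx)|^2\bigr)^{1/2}.
\]

\begin{lemma}\label{l:moment}
We have $\|Th\|_m^m\le\sum_{d\in\SP}\E_a\Delta_d(a)^m$.
\end{lemma}

\begin{proof}
Let $A$ be a vector, and $B$ a random vector of mean zero, in a real Hilbert space. We claim that
\begin{equation}\label{e:onevar}
\E\|A+B/m\|^m\le(\|A\|^2+\E\|B\|^2)^{m/2}+\E\|B\|^m .
\end{equation}
Expand $\|A+tB\|^m=(\|A\|^2+2t\av{A,B}+t^2\|B\|^2)^{m/2}$ in powers of $t$. The linear term has mean zero. For $j\ge2$, the coefficient of $t^j$ is at most
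\[
\binom mj\|A\|^{m-j}\|B\|^j\le\frac{m^j}{j!}\bigl(\|A\|^{m-2}\|B\|^2+\|B\|^m\bigr).
\]
As $\sum_{j\ge2}1/j!<1$, this proves \eqref{e:onevar}.

Now induct on $|\cP|$, the case $\cP=\emptyset$ being trivial. By the Chinese remainder theorem, $h$ is a function of the independent coordinates $x\bmod p$. Fix $p\in\cP$ and write $h=h'+h''$ with $h''=\Pi_ph$. Then $h'$ does not depend on $x\bmod p$, and $h''$ has mean zero in that coordinate. Freeze $x\bmod p$, and apply the inductive hypothesis to $h'+h''/m$ in the other coordinates. This gives
\[
\|Th\|_m^m\le\sum_{d\in\mathbb S(\cP\setminus\{p\})}\E_{x\bmod d}\,\E_{x\bmod p}\,\|\Pi_dh'+\Pi_dh''/m\|^m,
\]
where the norm on the right is the $L^2$ norm in the coordinates not dividing $dp$. Apply \eqref{e:onevar} to the inner expectation. Its two terms produce $\E_a\Delta_d(a)^m$ and $\E_a\Delta_{dp}(a)^m$.
\end{proof}

\subsection{A Large Sieve Without Loss of Density}
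The next estimate is the core of the paper. What matters is that its exponent can be made less than one as soon as $\gamma>1/2$.

\begin{proposition}\label{p:spread}
Let $1/2\le\gamma\le1$ and $0<\eta\le1/2$, and let $m_0\ge2$ be an even integer. Let $\cP$ be a finite set of primes, all satisfying $p^\eta\ge10m_0$. Suppose that $1\le Q\le L^{\eta/2}$, and that $\sigma\ge0$ is supported on a set of integers of diameter at most $L$. Assume that
\[
\|\sigma\|_{\ell^\infty}\le\min\{L^{-\gamma},e^{m_0}/L\},\qquad
\sum_{x\equiv a\bmod d}\sigma(x)\le d^{-\gamma}\quad(a\in\Z,\ 1\le d\le Q).
\]
Then
\[
\sum_{q\in\SP,\ q\le Q}\cE_\sigma(q)\le Q^{2(1-\gamma)+4\eta}.
\]
\end{proposition}

\begin{proof}
Call the sum $S$, and put $B=Q^{1-\gamma+2\eta}$. We prove $S\le B^2$ by induction on $|\cP|$. Let $l$ be the largest value of $\omega(q)$ in the sum, so that $(10m_0)^l\le Q^\eta$. The total mass of $\sigma$ is at most one, which settles the case $l=0$. Assume that $l\ge1$ and, for a contradiction, that $S>B^2$.

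Let $m$ be the largest even integer with $m\le m_0$ and $Q^m\le L$. It is at least $2$, since $Q^4\le L$. We have
\begin{equation}\label{e:holdercost}
(3L\|\sigma\|_{\ell^\infty})^{1/m}\le5Q^{1-\gamma+\eta}.
\end{equation}
If $m=m_0$, the left side is at most $\sqrt3\,e<5$. Otherwise $Q^{2/\eta}\le L<Q^{m+2}$. Then $m\ge1/\eta$ and $L^{(1-\gamma)/m}\le Q^{1-\gamma+1/m}$, which again gives \eqref{e:holdercost}.

Take $h=\sum_{q\in\SP,\,q\le Q}\sigma*c_q$, so that $\Delta_1=\|h\|_2=S^{1/2}$. For $d>Q$ we have $\Delta_d=0$. Let $d\in\SP$ with $1<d\le Q$, and let $\cP'$ be the set of primes in $\cP$ not dividing $d$. On the class $x\equiv a\bmod d$, the identity $c_{dq}=c_dc_q$ gives
\[
\Pi_dh(x)=\sum_{b\mid d}b\,\mu(d/b)\sum_{\substack{q\in\mathbb S(\cP')\\ q\le Q/d}}(\sigma\one_{a+b\Z})*c_q(x).
\]
The inner sum has period coprime to $d$. Its mean square on the class is therefore
\[
\sum_{\substack{q\in\mathbb S(\cP')\\ q\le Q/d}}\cE_{\sigma\one_{a+b\Z}}(q)
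=b^{-2\gamma}\sum_{\substack{q\in\mathbb S(\cP')\\ q\le Q/d}}\cE_{\sigma_b}(q),
\qquad\sigma_b(x)=b^\gamma\sigma(a+bx).
\]
The function $\sigma_b$ satisfies the hypotheses with $(L/b,Q/d,\cP')$ in place of $(L,Q,\cP)$. By induction,
\[
\Delta_d(a)\le\sum_{b\mid d}b^{1-\gamma}(Q/d)^{1-\gamma+2\eta}\le2^lB\le2^lS^{1/2}.
\]
Moreover, $\sum_d\E_a\Delta_d(a)^2=\sum_q2^{\omega(q)}\|h_q\|_2^2\le2^lS$. Lemma~\ref{l:moment} now yields $\|Th\|_m\le2^lS^{1/2}$.

The frequencies of $(Th)^{m/2}$ have denominators at most $Q^{m/2}$. By \eqref{e:LS}, the sum of $(Th)^m$ over the support of $\sigma$ is at most $3L\|Th\|_m^m$. H\"older's inequality and \eqref{e:holdercost} give
\[
m^{-l}S\le\sum_x\sigma(x)Th(x)\le(3L\|\sigma\|_{\ell^\infty})^{1/m}\|Th\|_m\le5Q^{1-\gamma+\eta}2^lS^{1/2}.
\]
Hence $S^{1/2}\le(10m)^lQ^{1-\gamma+\eta}\le B$, a contradiction.
\end{proof}

\subsection{Collisions}
For the smaller of our two sets, it is enough to count congruent pairs, as in Gallagher's larger sieve \cite{G}.

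\begin{lemma}\label{l:collide}
Let $\eta,m_0,\cP$ be as in Proposition~\ref{p:spread}. Let $F$ lie in an interval of length $N$, with $|F|\ge e^{-m_0}N$. Let $\pi_q$ be the probability that independent uniform elements $y,y'$ of $F$ are distinct and congruent modulo $q$. Then $\sum_{q\in\SP}q^{-\eta}\pi_q\ll1$.
\end{lemma}

\begin{proof}
Put $H(n)=\prod_{p\mid n,\,p\in\cP}(1+p^{-\eta})$. Each value of $y-y'$ has probability at most $1/|F|$. So the sum in question is
\[
\E\,\one_{y\ne y'}H(y-y')\le\Bigl(\frac2{|F|}\sum_{n=1}^NH(n)^{m_0}\Bigr)^{1/m_0}.
\]
Since $(1+p^{-\eta})^{m_0}\le1+2m_0p^{-\eta}$, expanding the product gives
\[
\sum_{n=1}^NH(n)^{m_0}\le N\prod_{p\in\cP}(1+2m_0p^{-1-\eta}).
\]
With $z=(10m_0)^{1/\eta}$, partial summation shows that $\sum_{p\ge z}p^{-1-\eta}\ll z^{-\eta}/(\eta\log z)\ll1/m_0$. So the product is $O(1)$, and the lemma follows.
\end{proof}

\section{Proofs of the Fixed Scale Bounds}\label{s:fixed}

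We first show that $A_N\one_F$ cannot be large at every point of a large set.

\begin{lemma}\label{l:point}
Let $0<\epsilon\le1/2$, and let $F,E$ be subsets of an interval of length $N>30$, with $|F|=\alpha N$ and $|E|=\beta N$. Suppose that $|E|\ge N^{1/2+\epsilon}$ and $|F|\ge\min\{N^\epsilon,\beta^{-1}(\log N)^9\}$. Then
\[
\min_{x\in E}A_N\one_F(x)\ll\epsilon^{-4}\alpha\Log\Log(\alpha\beta).
\]
\end{lemma}

\begin{proof}
Since $A_N\one_F\le\alpha\log N$, we may assume that $N^\epsilon\ge16$. Put $\gamma=(1+\epsilon)/2$ and $\eta=\epsilon/8$, so that $2(1-\gamma)+4\eta=1-4\eta$.

Choose a progression $a_0+d_0\Z$, with $1\le d_0\le N$, that maximizes $d_0^\gamma|E\cap(a_0+d_0\Z)|$. Let $E_0$ be this intersection, and let $L=N/d_0$. Comparison with the modulus $1$ gives $|E|d_0^{-\gamma}\le|E_0|\le2L$. As $1/4\le1-\gamma\le1/2$, it follows that
\begin{equation}\label{e:E0}
|E_0|\ge\max\{\beta L,\ N^{\epsilon/2}L^\gamma\},\qquad
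L\ge N^\epsilon/4\ge N^{\epsilon/2},\qquad d_0\le(2/\beta)^4 .
\end{equation}
Set
\[
m_0=2\lceil\Log(\alpha\beta)\rceil,\qquad z=(10m_0)^{1/\eta},\qquad R=L^{\eta/4}.
\]
Let $\cP$ be the set, possibly empty, of primes $z\le p\le R$ not dividing $d_0$. Define $\nu$ and $\Sigma$ by \eqref{e:nu}. Then $\Sigma=\Sigma_d(R)$ with $d=d_0\prod_{p<z}p$. Since $\omega(d_0)\ll m_0\le z$, we have $d/\phi(d)\ll\log z$. By \eqref{e:Sigma} and \eqref{e:E0},
\begin{equation}\label{e:loss}
\frac{\log N}\Sigma\ll\frac{\log N}{\log R}\log z\ll\epsilon^{-3}\Log\Log(\alpha\beta).
\end{equation}

Let $\sigma$ and $\rho$ be the uniform probability measures on $E_0$ and $F$. For the rest of the proof, $q$ runs over the elements of $\SP$ up to $R^2$. The function $x\mapsto\sigma(a_0+d_0x)$ satisfies the hypotheses of Proposition~\ref{p:spread} for every $1\le Q\le R^2$. The pointwise bound comes from \eqref{e:E0}. The bound on progressions comes from maximality, because $d_0R^2\le N$. The change of variable does not affect $\cE_\sigma(q)$, as $(q,d_0)=1$. So Proposition~\ref{p:spread} and \eqref{e:LS} give
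\begin{equation}\label{e:energy}
\sum_{q\le Q}\cE_\sigma(q)\le\min\{Q^{1-4\eta},3/\beta\}\qquad(1\le Q\le R^2).
\end{equation}

Let $x$ and $y$ be independent, with laws $\sigma$ and $\rho$. Then $|\E c_q(x-y)|\le(\cE_\sigma(q)\cE_\rho(q))^{1/2}$. By Parseval's identity modulo $q$, we have $\cE_\rho(q)\le q(\pi_q+1/|F|)$. Lemma~\ref{l:nu} therefore gives
\[
\E\nu(x-y)\le\sum_q\bigl(v_q\cE_\sigma(q)\pi_q\bigr)^{1/2}+|F|^{-1/2}\sum_q\bigl(v_q\cE_\sigma(q)\bigr)^{1/2},
\qquad v_q=\frac{9^{\omega(q)}q}{\phi(q)^2}.
\]
Here $v_q\le q^{\eta-1}$, because $p^\eta\ge20$ on $\cP$. Also $\sum_qv_q\ll(\log N)^9$. By Cauchy--Schwarz, the square of the first term is at most
\[
\sum_qq^{2\eta-1}\cE_\sigma(q)\cdot\sum_qq^{-\eta}\pi_q\ll\sum_{j\ge0}2^{-2\eta j}\ll\epsilon^{-1}.
\]
We used \eqref{e:energy} on dyadic blocks, and Lemma~\ref{l:collide}. The square of the second term is at most
\[
|F|^{-1}\sum_qv_q\cdot\sum_q\cE_\sigma(q)\ll|F|^{-1}\min\{R^4,\beta^{-1}(\log N)^9\}\le1,
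\]
since $R^4\le N^\epsilon$. Thus $\E\nu(x-y)\ll\epsilon^{-1/2}$. Finally,
\[
\E\Lambda^\flat(x-y)\le\frac{R\log N}{|E_0|}\le N^{-\epsilon/2}\log N\ll\epsilon^{-1}.
\]
The mean of $A_N\one_F$ over $E_0$ equals $\alpha\,\E\Lambda(x-y)$. So \eqref{e:majorant} and \eqref{e:loss} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sets}]
Since $\Psi(F,G)=\Psi(-G,-F)$, we may assume that $|F|\le|G|$. We may also assume that $\log N\le N^{\epsilon/2}$, for otherwise $\Psi\le\log N\ll\epsilon^{-2}$. Put $\alpha=|F|/N$ and $U=\min\{\log N,1/\alpha\}$. Then $A_N\one_F\ll\alpha U$ everywhere. Let
\[
E=\{x\in G: A_N\one_F(x)>C\epsilon^{-4}\alpha\Log\Log\delta\}.
\]
Suppose that $|E|\ge|G|/U$. Then Lemma~\ref{l:point} applies with $\epsilon/2$ in place of $\epsilon$, and $\alpha|E|/N\ge\delta^2$. This is impossible if $C$ is a large absolute constant. So $|E|<|G|/U$, and $E$ contributes $O(\alpha|G|)$ to $\av{A_N\one_F,\one_G}$. The rest of $G$ contributes at most $C\epsilon^{-4}\alpha|G|\Log\Log\delta$.
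\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:norm}]
Start with $1\le r=s\le2$, and write $k=r'$ and $n=\log N$. If $k\ge n$, then $C_N(r,r)\le n\ll K_N(k)$. Let $k<n$. We claim that all nonempty $F,G\subset I$ satisfy
\begin{equation}\label{e:restricted}
\delta^{1/k}\Psi(F,G)\ll K_N(k).
\end{equation}
Put $t=\log(1/\delta)$. If $t\ge n-k$, the left side is at most $eN^{-1/k}n$. Otherwise $|F||G|=N^{1+2\epsilon}$, where $(2\epsilon)^{-1}=n/(n-t)\le1+t/k$. By Theorem~\ref{t:sets}, the left side is then
\[
\ll e^{-t/k}(1+t/k)^4\bigl(\Log k+\log(1+t/k)\bigr)\ll\Log k .
\]
So \eqref{e:restricted} holds for every $k\ge2$. Since $K_N(k)\ll k$ always, we also have $\Psi\ll k\delta^{-1/(2k)}$.

Now let $f,g\ge0$ with $\av f_{I,r}=\av g_{I,r}=1$. Put $F_0=I$, and $F_i=\{2^i\le f<2^{i+1}\}$ for $i\ge1$. Then $f\le\sum_i2^{i+1}\one_{F_i}$. The numbers $a_i=2^i\av{\one_{F_i}}_{I,r}$ satisfy $a_i\le1$ and $\sum a_i^r\le2$. Define $G_j$ and $b_j$ from $g$ in the same way, and let $\delta_{ij}=|F_i||G_j|/N^2\le2^{-i-j}$. Omitting empty sets, we have
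\[
N^{-1}\av{A_Nf,g}\le4\sum_{i,j}a_ib_j\,\delta_{ij}^{1/k}\Psi(F_i,G_j).
\]
By \eqref{e:restricted} and H\"older's inequality, the terms with $i,j\le k^3$ contribute $\ll(k^3+1)^{2/k}K_N(k)\ll K_N(k)$. The others contribute
\[
\ll k\sum_{\max\{i,j\}>k^3}2^{-(i+j)/(2k)}\ll k^32^{-k^2/2}\ll1 .
\]
Hence $C_N(r,r)\ll K_N(r')$.

Consider general $r\le s$. If $1/r+1/s\le1$, then $C_N(r,s)\ll1$ by Young's inequality. Otherwise put $\theta=1/r'+1/s\in(0,1]$ and $k=\theta r'>2$. Riesz--Thorin interpolation between the pairs $(1,\infty)$ and $(k',k')$ gives
\[
C_N(r,s)\ll K_N(k)^\theta\le(\Log\min\{r',\Log N\})^\theta+N^{-1/r'}(\Log N)^\theta .
\]
In the first term we can replace $\theta$ by $1/s$, because $(\Log\min\{r',\Log N\})^{1/r'}\ll1$. The second term matters only if it exceeds one. In that case $1/r'\le\log(\Log N)/\log N$, so $(\Log N)^{1/r'}\ll1$, and the same replacement is allowed. For $r=s\le2$, this last calculation also bounds $K_N(r')$ by a multiple of the right side of \eqref{e:norm}.
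\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:norm}, and of \eqref{e:lower}]
Take $I=[0,N)$. Sets $F,G$ of densities $\alpha,\beta$ show that $C_N(r,s)\ge\Psi(F,G)\alpha^{1/r'}\beta^{1/s'}$. The first example is
\begin{equation}\label{e:ex1}
F=\{0\},\qquad G=\{p:N/3\le p\le2N/3\}.
\end{equation}
Here $\Psi\ge\log(N/3)$ and $\beta\asymp1/\log N$. This gives the second term of \eqref{e:norm}.

Next let $W\le\sqrt N$ be a primorial, that is, $1$ or one of the $W_y$. The second example is
\begin{equation}\label{e:ex2}
F=W\Z\cap[0,N/4],\qquad G=\{x\in[N/3,N):(x,W)=1\}.
\end{equation}
Now $\alpha\asymp1/W$ and $\beta\asymp\phi(W)/W$. We have $y+p\in G$ for every $y\in F$ and every prime $p\in[N/3,2N/3]$. Hence $\Psi\gg W/\phi(W)\asymp\Log\Log W$. The largest primorial $W\le\min\{e^{r'},\sqrt N\}$ gives the first term of \eqref{e:norm}.

For \eqref{e:lower}, we may assume by symmetry that the prescribed densities of $F$ and $G$ satisfy $\alpha_0\le\beta_0$. Use \eqref{e:ex2} with the largest primorial such that $W\le\alpha_0^{-1/2}$ and $W/\phi(W)\le1/\beta_0$. Then
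\[
\Psi\gg\min\{\Log\Log\alpha_0,1/\beta_0\},\qquad\alpha\gg\alpha_0,\qquad\beta\gg\beta_0 .
\]
If a set is too large, pass to a random subset of the prescribed size. This preserves $\Psi$ in expectation. If it is too small, enlarge it by a bounded factor, which lowers $\Psi$ by at most that factor.
\end{proof}

\section{Proof of the Sparse Bound}\label{s:sparse}

\begin{definition}\label{d:sparse}
A collection $\mathcal S$ of intervals is \emph{sparse} if there are pairwise disjoint sets $E_I\subset I$, for $I\in\mathcal S$, with $4|E_I|\ge|I|$. The operator $A_{\cN}^*$ has an $(r,r)$ sparse bound with constant $C$ if for all finitely supported $f,g$ some sparse $\mathcal S$ satisfies $\av{A_{\cN}^*f,|g|}\le C\sum_{I\in\mathcal S}|I|\av f_{I,r}\av g_{I,r}$.
\end{definition}

We take $f,g\ge0$. If $N\le N'\le3N$, then $A_Nf\le3A_{N'}f$ and $K_{N'}(k)\ll K_N(k)$. So, in proving \eqref{e:sparse}, we may assume that $\cN$ consists of powers of two. The same remark, with Theorem~\ref{t:norm} applied on the concentric triple $3J$, shows that
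\begin{equation}\label{e:local}
\av{A_{|J|}f}_{J,k}\ll K_{|J|}(k)\av f_{3J,k'}\qquad(2\le k<\infty).
\end{equation}
For $3|J|\le30$ this inequality is trivial.

\begin{definition}
Fix a dyadic interval $I$. A family $\cG$ of dyadic subintervals of $I$ is \emph{admissible} if it contains every dyadic subinterval of $I$ that contains one of its members. We write
\[
A_{\cG,\cN}f=\sup\{\one_JA_{|J|}f: J\in\cG,\ |J|\in\cN\}.
\]
\end{definition}

Suppose that only $D$ lengths occur in this supremum. Bounding it by an $\ell^k$ sum and using \eqref{e:local}, we get
\begin{equation}\label{e:few}
\av{A_{\cG,\cN}f}_{I,k}\ll D^{1/k}K_{\cN}(k)\max_{J\in\cG}\av f_{3J,k'}.
\end{equation}
Thus $e^{O(k)}$ scales can be handled at no cost. For bounded $f$, the remaining scales are covered by Lemma~\ref{l:hilo}.

\begin{lemma}\label{l:bounded}
Let $\cG$ be admissible and $m\ge2$. Suppose that $0\le f\le e^m$, and that $\av f_{3J}\le1$ for $J\in\cG$. Then $\av{A_{\cG,\cN}f}_{I,m}\ll m^2$. If $\min\cN\ge e^{m^3}$, the bound improves to $O(\log m)$.
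\end{lemma}

\begin{proof}
We may assume that $f$ is supported on $3I$. The hypotheses give $\av f_{3J,m'}\le e$ for $J\in\cG$. Choose $w=w_j$ with $e^{3m^2}\le w\le e^{6m^2}$, and put $W=W_w$.

There are $O(w)$ dyadic lengths below $e^{10w}$. For these, use \eqref{e:few} with $k=m^2$. That is enough, since $K_N(m^2)\ll m^2$ always, and $K_N(m^2)\ll\log m$ for $N\ge e^{m^3}$.

Remove the intervals of these lengths from $\cG$. The family stays admissible, and we may assume that it is not empty. Since $A_Nf\ll e^m$, Lemma~\ref{l:hilo} gives
\[
A_Nf\ll M_N[\Lambda_w]f+\min\{\Hi_wf,e^m\}
\]
for the remaining lengths. The mean over $I$ of the $m$th power of the last term is $\ll e^{m(m-2)}w^{-1/3}e^{2m}\le1$.

We turn to the Low term. Let $\varphi\ge0$ have period $W$. By the prime number theorem for the fixed modulus $W$, we have $A_N\varphi(x)\to\E_b\Lambda_w(x-b)\varphi(b)$ as $N\to\infty$. Also $K_N(m)\to\Log m$. So \eqref{e:local} implies
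\begin{equation}\label{e:periodic}
\|\E_b\Lambda_w(\cdot-b)\varphi(b)\|_m\ll\log m\,\|\varphi\|_{m'}.
\end{equation}

Write $J^-=J-|J|$, and let $\cG'$ consist of all $J$ and $J^-$ with $J\in\cG$. This family is closed under taking dyadic ancestors inside $I$ or $I^-$. Let $\mathcal L$ consist of the maximal dyadic subintervals of $I$ or $I^-$ that are not in $\cG'$. They partition $I\cup I^-$, and each member of $\cG'$ is a union of them. Each $P\in\mathcal L$ has its parent in $\cG'$. Hence $|P|\ge W$ and $\av f_{P,m'}\ll1$. Set
\[
\varphi_P(b)=\frac W{|P|}\sum_{\substack{y\in P\\ y\equiv b\bmod W}}f(y),\qquad
U_P(x)=\E_b\Lambda_w(x-b)\varphi_P(b)=\frac1{|P|}\sum_{y\in P}\Lambda_w(x-y)f(y).
\]
Each class modulo $W$ has between $|P|/(2W)$ and $2|P|/W$ points in $P$. So $\|\varphi_P\|_{m'}\ll1$ by H\"older's inequality, and $\av{U_P}_{P,m}\ll\log m$ by \eqref{e:periodic}. The function $U=\sum_P\one_PU_P$ therefore satisfies $\|U\|_{\ell^m}\ll|I|^{1/m}\log m$. For $x\in J\in\cG$, the periodicity of $U_P$ gives
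\[
M_{|J|}[\Lambda_w]f(x)\le\sum_{P\subset J\cup J^-}\frac{|P|}{|J|}U_P(x)
\le\frac{2W}{|J|}\sum_{\substack{x'\in J\cup J^-\\ x'\equiv x\bmod W}}U(x')\ll\mathcal M_WU(x).
\]
The $\ell^m$ bound for $\mathcal M_W$ completes the proof.
\end{proof}

\begin{lemma}\label{l:admissible}
Let $\cG$ be admissible and $2\le k<\infty$. If $\av f_{3J,k'}\le1$ for all $J\in\cG$, then $\av{A_{\cG,\cN}f}_{I,k}\ll K_{\cN}(k)$.
\end{lemma}

\begin{proof}
The $O(k^9)$ lengths below $e^{k^9}$ are covered by \eqref{e:few}. So we may assume that $\min\cN\ge e^{k^9}$, and then $K_{\cN}(k)\ge\Log k$. Put $m_i=2^ik^3$. Write $f=\sum_{i\ge0}f_i$, where $f_0$ is the part of $f$ with values at most $e^{m_0}$, and $f_i$ is the part with values in $(e^{m_{i-1}},e^{m_i}]$.

The second bound of Lemma~\ref{l:bounded}, with $m=k^3$, shows that $f_0$ contributes $O(\log k)$. For $i\ge1$ and $J\in\cG$ we have $\av{f_i}_{3J}\le e^{-m_{i-1}/k}$, because $k'-1\ge1/k$. Apply the first bound to $e^{m_{i-1}/k}f_i$, with $m=2m_i$. The total contribution of these pieces is
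\[
\ll\sum_{i\ge1}m_i^2e^{-m_{i-1}/k}=\sum_{i\ge1}4^ik^6e^{-2^{i-1}k^2}\ll1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
For dyadic $I$, put $A_I^*f=\one_I\sup_{N\in\cN,\,N\le|I|}A_Nf$. On the support of $g$, the function $NA_Nf$ is independent of $N$ for large $N$, so only finitely many scales matter. After a translation, we thus have $\av{A^*_{\cN}f,g}=\av{A_I^*f,g}$ for some large dyadic $I$.

Choose $r\in(1,2]$ for which $K_{\cN}(r')\av f_{3I,r}\av g_{3I,r}$ is at most twice its infimum. Let $\mathcal J$ consist of the maximal dyadic $J\subset I$ with $\av f_{3J,r}>100\av f_{3I,r}$. The weak type maximal inequality, applied to $f^r\one_{3I}$, gives $\sum_{J\in\mathcal J}|J|\le|I|/4$. The dyadic subintervals of $I$ that lie in no member of $\mathcal J$ form an admissible family $\cG$, and
\[
A_I^*f\le A_{\cG,\cN}f+\sum_{J\in\mathcal J}A_J^*f .
\]
By Lemma~\ref{l:admissible} and H\"older's inequality,
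\[
\av{A_{\cG,\cN}f,g}\ll|I|K_{\cN}(r')\av f_{3I,r}\av g_{3I,r}.
\]
Put $3I$ into $\mathcal S$, with $E_{3I}=I\setminus\bigcup\mathcal J$. Repeat the construction in each $J\in\mathcal J$, choosing $r$ afresh. The sets $E_{3I}$ are disjoint and $4|E_{3I}|\ge|3I|$. This proves \eqref{e:sparse}.

For sharpness, take $N>30$ in the original set $\cN$, and let $f,g$ be the indicators in \eqref{e:ex1} or \eqref{e:ex2}. Their supports lie in $I=[0,N)$, at distance at least $N/12$ from each other. So only intervals of length at least $N/12$ contribute to a sparse form. For each $l\ge-4$, a sparse collection has $O(1)$ members that meet $I$ and have length in $[2^lN,2^{l+1}N)$. For $r\le3/2$, every sparse form is therefore
\[
\ll N\av f_{I,r}\av g_{I,r}\sum_{l\ge-4}2^{l(1-2/r)}\ll N\av f_{I,r}\av g_{I,r}.
\]
The two examples now force the sparse constant to be $\gg K_N(r')$. The scales $N\le30$ have $K_N(r')\asymp1$, and so do not affect the order of $K_{\cN}(r')$.
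\end{proof}

\section{Proof of Corollary~\ref{c:psi}}

For \eqref{e:t1}, apply Theorem~\ref{t:sparse} with all scales, and discard the intervals with $\delta_I=0$. On each remaining interval take $r'=1+\Log\delta_I$. Then $K_{\cN}(r')\ll\Log\delta_I$ and $\delta_I^{1/r}\le e\delta_I$.

\begin{proof}[Proof of \eqref{e:psi}]
The lower bound needs proof only for small $\delta$. Use \eqref{e:ex1} with $N=\lfloor c/(\delta\Log\delta)\rfloor$. If $c>0$ is small enough, then $|F||G|\ge\delta N^2$, and
\[
\psi(\delta)\ge\log(N/3)=\log(1/\delta)-O(\Log\Log\delta).
\]

For the upper bound, it suffices to consider sets with $|F||G|=\delta N^2$. If $\delta\ge N^{-1/2}$, Theorem~\ref{t:sets} gives $\Psi\ll\Log\Log\delta$. Otherwise $\log N\le2\log(1/\delta)$, and it is enough to prove
\[
\Psi(F,G)\le2\log Q+O(1),\qquad Q=\delta^{-1/2}\log N .
\]
This is trivial if $Q^2\ge N$, so assume that $Q^2<N$. The logarithms of the primes dividing $n\ne0$ add up to at most $\log|n|$. Checking prime powers and $n=0$ separately, we find that
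\begin{equation}\label{e:cheb}
\Lambda(n)\le\log N-\sum_{Q<p\le N/Q}\bigl(\one_{p\mid n}-\one_{n=0}-\one_{n=p}\bigr)\log p\qquad(|n|\le N).
\end{equation}

Let $\sigma$ and $\rho$ be uniform on $G$ and $F$. Average \eqref{e:cheb} over $n=x-y$, where $x$ and $y$ are independent with these laws. Each value of $n$ has probability at most $1/(N\sqrt\delta)$. So the terms $\one_{n=0}$ and $\one_{n=p}$ contribute $O(1/(Q\sqrt\delta))=O(1)$. The probability that $p\mid n$ differs from $1/p$ by at most $p^{-1}(\cE_\sigma(p)\cE_\rho(p))^{1/2}$. By Cauchy--Schwarz and \eqref{e:LS}, the errors from $P<p\le2P$ contribute
\[
\ll\frac{\log N}P\cdot\frac{N+P^2}{N\sqrt\delta}=\frac QP+\frac{PQ}N .
\]
Their sum over $P=2^jQ\le N/Q$, with $j\ge0$, is $O(1)$. Mertens' theorem now gives
\[
\Psi(F,G)\le\log N-\sum_{Q<p\le N/Q}\frac{\log p}p+O(1)=2\log Q+O(1).\qedhere
\]
\end{proof}

\end{document}
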